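\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\OI}{\mathbf{OI}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
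\newcommand{\Db}{\mathrm{D}^b_{\mathrm{fg}}}
\newcommand{\step}[2]{\medskip\noindent\textit{\textbf{Step #1:} #2}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{\mathbf{Rep}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lev}{lev}

\title[The increasing monoid over polynomial rings]{The representation theory of the increasing monoid over polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\"unt\"urk\"un and Snowden proved that the standard modules form a basis for the Grothendieck group of representations of the increasing monoid over a field. We prove that the same is true for equivariant modules over an infinite polynomial ring with any finite number of rows of variables, and we allow any noetherian ring of coefficients. The result comes out of a structure theory for a wider class of categories, which also includes $\OI_d$-modules. For all of these we classify the indecomposable injectives, find generators for the derived category, and give a presentation of the Grothendieck group.
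\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cI$ be the {\bf increasing monoid}, consisting of the increasing injections of the positive integers into themselves that are eventually translations. It acts on the polynomial ring
\[
R=\bk[x_{i,j} \mid 1 \le i \le c,\ j \ge 1]
\]
through the second index. G\"unt\"urk\"un and Snowden \cite{GS} determined the structure of $\cI$-equivariant $R$-modules when $\bk$ is a field and $c=0$. In this paper we extend their theorems on the Grothendieck group, the derived category, and the classification of injectives to every $c$ and every commutative noetherian ring $\bk$.

\subsection{Motivation}

\subsubsection{Equivariant commutative algebra}
Interest in $\cI$ goes back to Cohen's theorem \cite{Cohen} that the infinite polynomial ring is noetherian up to symmetry. Nagel and R\"omer \cite{NR} proved noetherianity for modules, in the language of $\OI$-modules over polynomial $\OI$-algebras. The finer results of \cite{GS}, and the regularity bounds of Gan and Li \cite{GL}, concern constant coefficients. We know of no published description of the Grothendieck group or the injectives when $c>0$.

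\subsubsection{The symmetric group}
The closest work with non-constant coefficients is that of Nagpal, Snowden, and Yu \cite{NSY}. They find the Grothendieck group and generators for the derived category for modules over $\bk[x_1,x_2,\ldots]/(x_j^{s+1})$ that are equivariant under the infinite symmetric group. In the ordered setting there are modules with no symmetric counterpart (Example~\ref{ex:junction}), and these shape the whole theory.

\subsubsection{$\OI_d$-modules}
A structure theory for $\OI_d$-modules is requested in \cite[\S 1.4.6]{GS}, by analogy with the work of Sam and Snowden \cite{SS2} on $\mathbf{FI}_d$-modules, where Grassmannians appear. Our framework covers this case too, with Quot schemes in the role of Grassmannians.

\subsection{Fundamental definitions}

We write $\rK(\mathcal{A})$ for the Grothendieck group of finitely generated objects of a category $\mathcal{A}$, and $\rG_0$ for that of a noetherian ring or scheme. Let $\Rep(\cI;R)$ be the category of equivariant $R$-modules that are {\bf smooth}: each element is fixed, for some $n$, by the submonoid $\cI_{>n}$ that fixes $1,\ldots,n$. For a word $\lambda=\lambda_1 \cdots \lambda_r$ in $\{a,b\}$, the {\bf standard module} $\bE^{\lambda}$ of \cite{GS} has a basis indexed by the tuples $0=i_0<i_1<\cdots<i_r$ in which $i_j=i_{j-1}+1$ whenever $\lambda_j=b$. The monoid acts on tuples, and a tuple violating the constraints is read as zero.

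Our general setting is a category $\cC$ attached to a finitely generated commutative $\bk$-algebra $B$ and a finitely generated $B$-module $V$ (\S \ref{ss:modules}). For $V=B$ it is the category of $\OI$-modules over the $\OI$-algebra $n \mapsto B^{\otimes n}$. For $B=\bk$ and $V=\bk^d$ it is the category of $\OI_d$-modules. When $V=B=\bk[x_1,\ldots,x_c]$, the category $\Rep(\cI;R)$ is a Serre quotient of $\cC$.

A {\bf word} over a field $K$ is a finite sequence of {\bf letters}, which are quotients of $K \otimes V$, and {\bf points}, which are $K$-points of $\Spec(B)$. Each word $w$ gives an object $E(w)$ of $\cC$. We call $w$ {\bf prime} if no letter is zero or a quotient of an adjacent letter, and $w$ is not defined over a smaller field.

\subsection{Main results}

\subsubsection{The Grothendieck group over a polynomial ring}
For every $c \ge 0$ and every commutative noetherian ring $\bk$, the map
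\[
\rG_0(\bk) \otimes \bZ\{a,b\} \to \rK(\Rep(\cI;R)), \qquad [N] \otimes \lambda \mapsto [N \otimes R \otimes \bE^{\lambda}]
\]
is an isomorphism of groups (Theorem~\ref{thm:poly}). In particular, over a field the classes $[R \otimes \bE^{\lambda}]$ form a basis; the case $c=0$ is \cite[Theorem~12.1]{GS}. The same holds for $\OI$-modules over the polynomial $\OI$-algebra. The result cannot be obtained by taking finite resolutions by standard modules (Remark~\ref{rmk:nogen}).

\subsubsection{Generators for the derived category}
A flat family of words over a projective scheme gives, on taking cohomology, a bounded complex in $\cC$. For all $B$ and $V$, these complexes generate $\Db(\cC)$ as a triangulated category, and one complex for each prime word is enough (Theorem~\ref{thm:dergen}).

\subsubsection{The Grothendieck group in general}
For all $B$ and $V$, we give a complete set of relations among the classes of these complexes (Theorem~\ref{thm:pres}). Apart from formal relations, there is only the rule by which a letter absorbs an adjacent quotient of itself.

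\subsubsection{Classification of injective modules}
The indecomposable injectives of $\cC$ are in bijection with the prime words, with $w$ corresponding to the injective envelope of $E(w)$ (Theorem~\ref{thm:inj}).

\subsection{Open problems}

We do not construct the injective envelopes explicitly, and we do not determine the effective cone in $\rK(\cC)$. Both are done in \cite{GS} for constant coefficients. We also do not treat modules graded by degree in the variables $x_{i,j}$.

\subsection{Technical highlights}

Two theorems carry the paper. Neither uses the completion functor or the multiplicity one theorem of \cite{GS}.
\begin{itemize}
\item Theorem~\ref{thm:assoc} (associated words): every non-zero module has a non-zero submodule that embeds in some $E(w)$. The field of definition of the first letter is found by a version of Martindale's extended centroid \cite{Martindale}.
\item Theorem~\ref{thm:level} (the theorem on level): a non-zero map from a submodule of $E(w)$ to $E(w')$ either lowers a certain well-ordered invariant or is a scalar. We detect the shape of a word by inserting alternating tensors, an idea borrowed from the theory of polynomial identities \cite{Kemer}.
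\end{itemize}
Our words are linear analogs of the reduced products of atoms that describe ideals in Higman's order, by theorems of Jullien and Kabil--Pouzet; see \cite{ideals} for an account.

\subsection{Outline}

In \S \ref{s:reps} and \S \ref{s:words} we introduce the category $\cC$ and the modules $E(w)$. The two technical theorems occupy \S \ref{s:assoc} and \S \ref{s:level}. We treat the derived category in \S \ref{s:families}, the Grothendieck group in \S \ref{s:groth}, and polynomial rings in \S \ref{s:poly}.

\section{Representation categories} \label{s:reps}

\subsection{Modules} \label{ss:modules}

Fix $\bk$, $B$, and $V$ as above, and put $X=\Spec(B)$. A {\bf module} is a sequence $M=(M_n)_{n \ge 0}$, where $M_n$ is a $B^{\otimes n}$-module, together with {\bf insertions} $\iota_j(v) \colon M_n \to M_{n+1}$ for $v \in V$ and $0 \le j \le n$, such that:
\begin{enumerate}
\item the map $v \otimes y \mapsto \iota_j(v)y$ is a $B^{\otimes (n+1)}$-linear map $V \otimes M_n \to M_{n+1}$, where the $(j+1)$st copy of $B$ acts on $V$ and the others act on $M_n$;
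\item $\iota_{j+1}(v') \iota_i(v)=\iota_i(v) \iota_j(v')$ for $i \le j$.
\end{enumerate}
Modules form a Grothendieck abelian category $\cC$. We picture an element of $M_n$ as having $n$ {\bf positions}, separated by {\bf slots} numbered $0,\ldots,n$, and $\iota_j(v)$ as placing $v$ in slot $j$. An {\bf operator} is a linear combination, of fixed degree, of composites of insertions and multiplications by elements of $B$ at various positions. Elements are always taken to be homogeneous.

For a commutative $\bk$-algebra $C$, a {\bf module over $C$} is a module for the data $(C,B_C,V_C)$ obtained by extending scalars. We can regard it as an object of $\cC$. All fields below are $\bk$-algebras.

\subsection{The cut product}

For modules $M$ and $N$ over $C$, define their {\bf cut product} by
\[
(M \star N)_n=\bigoplus_{i=0}^n M_i \otimes_C N_{n-i}.
\]
We write $y|z$ for $y \otimes z$, and call $i$ the {\bf cut} of the $i$th summand. Insertion in a slot before the cut acts on $y$, insertion after the cut acts on $z$, and insertion at the cut is given by
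\[
\iota_i(v)(y|z)=\iota_i(v)y\,|\,z+y\,|\,\iota_0(v)z.
\]
In other words, each component of the result is obtained from the component at the induced cut of the old positions. From this description one sees that $M \star N$ is a module and that $\star$ is associative. The unit is $C$, placed in degree~0.

For a quotient $Q$ of the $B_C$-module $V_C$, the tensor algebra $A(Q)=\bigoplus_n Q^{\otimes_C n}$ is a module, in which $\iota_j(v)$ inserts the image of $v$ as a tensor factor. Note that $A(0)$ is the unit. For a $B_C$-module $G$, let $\langle G \rangle$ be $G$ placed in degree~1. The module freely generated by an element of degree $n$ is
\[
P_n=A(V) \star \langle B \rangle \star A(V) \star \cdots \star \langle B \rangle \star A(V),
\]
with $n$ factors $\langle B \rangle$.

\begin{proposition}[Absorption] \label{prop:absorb}
If $Q'$ is a quotient of $Q$ then there are natural isomorphisms
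\begin{align*}
A(Q) \star A(Q') &\cong A(Q) \oplus \big( A(Q) \star \langle Q' \rangle \star A(Q') \big), \\
A(Q') \star A(Q) &\cong A(Q) \oplus \big( A(Q') \star \langle Q' \rangle \star A(Q) \big).
\end{align*}
\end{proposition}

\begin{proof}
By symmetry, it is enough to treat the first. Let $z$ have degree $n$ and components $z_0,\ldots,z_n$. Send it to $(z_n,(\bar{z}_j-z_{j-1})_{1 \le j \le n})$, where the bar projects the $j$th tensor factor to $Q'$, and the $j$th entry lies in the summand having $\langle Q' \rangle$ at position $j$. This map is bijective, by triangularity. If we insert a vector in slot $s$, then the new components with cuts $s$ and $s+1$ both come from $z_s$, so the entry with $j=s+1$ vanishes. The other entries are obtained by insertion from the old ones. Thus the map commutes with insertions.
\end{proof}

\subsection{Noetherianity}

\begin{proposition} \label{prop:noeth}
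The category $\cC$ is locally noetherian. A cut product of modules of the forms $A(Q)$ and $\langle G \rangle$, with each $G$ finitely generated over $B$, is finitely generated.
\end{proposition}

\begin{proof}
The first statement follows from the Gr\"obner argument of \cite{SS1,NR}. We may assume that $B=\bk[x_1,\ldots,x_c]$ and $V=B^d$. Then $P_n$ has a $\bk$-basis of monomials, namely the strings in the alphabet $\bN^c \times \{1,\ldots,d,\ast\}$ with exactly $n$ starred entries. Say that one string divides another if the second is obtained by raising exponents and inserting unstarred entries. This is a well-quasi-order, by the lemmas of Dickson and Higman. The lexicographic order on strings of each length is a well-order compatible with these two operations. A submodule therefore determines a monotone function from strings to ideals of $\bk$, by taking leading coefficients. An ascending chain of such functions stabilizes, and hence so does an ascending chain of submodules.

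For the second statement, we may assume that each $Q$ is $V$. By Proposition~\ref{prop:absorb}, we may also assume that no two factors $A(V)$ are adjacent. The product is then a quotient of a finite sum of copies of some $P_n$.
\end{proof}

\subsection{Left multiplication and alternation}

Insertion in slot~0 makes each module $M$ a left module over the algebra $A=A(V)$. Let $u \in A$ and $y \in M$. An operator $f$ applied to the positions of $uy$ that come from $u$, and the slots adjacent to them, yields $(fu)y$. Applied in the same way to the positions that come from $y$, it yields $u(fy)$.

By an {\bf ideal} we mean a submodule of $A$. An ideal is in particular a two-sided ideal of the algebra. We write $(u)$ for the submodule generated by $u$. By the previous paragraph, the annihilator of an element $y$ is an ideal, and it annihilates the whole submodule generated by $y$. For an ideal $\fa$, both $\fa M$ and $M[\fa]=\{y \mid \fa y=0\}$ are submodules.

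The {\bf shift} $\Sigma M$ is the module with $(\Sigma M)_n=M_{n+1}$ in which the first position and slot~0 are ignored. The first position gives an extra action of $B$ on $\Sigma M$ by endomorphisms. Left multiplication is a morphism $V \otimes M \to \Sigma M$.

We write $v_1 \wedge \cdots \wedge v_q$ for $\sum_{\pi} \operatorname{sgn}(\pi)\, v_{\pi(1)} \otimes \cdots \otimes v_{\pi(q)}$. Over any field, this is non-zero exactly when the $v_i$ are linearly independent. To {\bf alternate} a position with $v_1,\ldots,v_q$ is to apply the following operator: insert these vectors immediately before and after the position in all $(q+1)!$ ways, and take the signed sum. On $A$, this replaces the tensor factor $v$ at that position by $v \wedge v_1 \wedge \cdots \wedge v_q$.

\section{Words} \label{s:words}

\subsection{The modules $E(w)$}

Let $C$ be a commutative $\bk$-algebra. A {\bf letter} over $C$ is a $C$-flat quotient $Q$ of the $B_C$-module $V_C$. A {\bf point} is a $\bk$-algebra map $x \colon B \to C$. A {\bf word} is a finite sequence $w=w_1 \cdots w_m$ of letters and points, and a {\bf junction} is a pair of adjacent letters in it. We let $E(w)$ be the cut product over $C$ having a factor $A(Q)$ for each letter $Q$, and a factor $\langle C \rangle$ for each point $x$, where $B$ acts on $C$ through $x$. It is flat over $C$.

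A {\bf type} for $w$ is a weakly increasing map $\sigma \colon \{1,\ldots,n\} \to \{1,\ldots,m\}$ whose fiber over each point has one element. The fibers are called {\bf blocks}; those over letters may be empty. The module $E(w)$ is the direct sum over all types $\sigma$ of
\[
E(w)_{\sigma}=\bigotimes_{w_i \text{ a letter}} w_i^{\otimes \sigma^{-1}(i)},
\]
and we write $z_{\sigma}$ for the components of $z$. The effect of inserting some vectors into $z$ is given by the following {\bf insertion rule}. The component of type $\tau$ of the result is zero if $\tau$ sends a new position to a point. Otherwise it is $z_{\sigma}$ tensored with the images of the new vectors, where $\sigma$ is the restriction of $\tau$ to the old positions.

\begin{example} \label{ex:junction}
Take $V=B=\bk[x]$. The functions on the set of weakly increasing sequences in $\{0,1\}^n$ form a quotient of $\bk[x_1,\ldots,x_n]$. As $n$ varies we obtain the module $E(w)$, where $w$ consists of the two letters $B/(x)$ and $B/(x-1)$.
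\end{example}

\subsection{Prime words} \label{ss:prime}

Fix finite generating sets for $B$ and $V$. Let $V_{\le e}$ be the $\bk$-span of the products of a generator of $V$ with at most $e$ generators of $B$. Let $Q$ be a letter over a field $K$. For $e \gg 0$, the kernel of $V_K \to Q$ is generated by its intersection with the span of $V_{\le e}$. Choose elements of $V_{\le e}$ that form a basis for its span in $Q$, and expand the above products in this basis. We call the resulting coefficients {\bf coordinates} of $Q$. They determine $Q$, and they generate the smallest subfield of $K$ over which $Q$ is defined. The coordinates of a point are its values on the generators of $B$.

A word over $K$ is {\bf reduced} if no letter is zero and, at each junction, neither letter is a quotient of the other (as quotients of $V_K$). It is {\bf prime} if, in addition, its coordinates and the image of $\bk$ generate the field $K$. We identify prime words that correspond under a $\bk$-isomorphism of fields.

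\subsection{Weight and level}

For a letter $Q$ over a field, the dimension of the span of $V_{\le e}$ in $Q$ agrees with a polynomial $h_Q(e)$ for $e \gg 0$. We order polynomials by their values at large integers.

\begin{proposition}
The polynomials $h_Q$, for all letters over all fields, form a well-ordered set.
\end{proposition}

\begin{proof}
Passing to initial modules, we see that $h_Q$ counts the standard monomials of a tuple of monomial ideals, where the length of the tuple and the number of variables are fixed. By \cite{Maclagan}, there is no infinite antichain of monomial ideals in finitely many variables. These ideals, and hence tuples of them, are thus well-quasi-ordered by reverse inclusion. This rules out an infinite strictly decreasing sequence of polynomials $h_Q$.
\end{proof}

The {\bf weight} $\wt(w)$ of a word over a field is the pair consisting of the multiset of polynomials $h_Q$ of its letters and the number of its junctions. We compare multisets by listing them in decreasing order and using the dictionary order. Thus a multiset decreases if one element is replaced by any finite number, possibly zero, of smaller elements. We compare pairs lexicographically, here and below. Weights are then well-ordered.

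Choose an ordinal-valued function $o$ on $\Spec(\bk)$ that strictly decreases under proper specialization. If a field $K$ is finitely generated over the residue field of $\fq \in \Spec(\bk)$, let $d(K)$ be the pair consisting of $o(\fq)$ and the transcendence degree of this extension. In a $\bk$-scheme of finite type, $d(\kappa(y))$ strictly decreases when $y$ is properly specialized. The {\bf level} of a word $w$ over such a field is
\[
\lev(w)=(\wt(w),d(K)).
\]
Levels are well-ordered. When $\bk=B=V$ is a field, the level of a prime word amounts to the number of its letters, which is the rank in the sense of \cite{GS}.

\begin{proposition} \label{prop:reduce}
Let $w$ be a word over a field $K$. If $w$ is reduced then $E(w)$ is a direct sum of copies of $E(w_0)$, where $w_0$ is the prime word obtained by descending $w$. Otherwise, $E(w)$ has a finite filtration in which each graded piece embeds in a direct sum of copies of $E(w')$, for some prime word $w'$ of smaller weight.
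\end{proposition}

\begin{proof}
The first statement is clear. We prove the second by induction on weight. Deleting a zero letter lowers the weight and does not change $E(w)$. If there is no zero letter, apply Proposition~\ref{prop:absorb}. The first summand comes from a word with one letter removed. In the second, filter $Q'$ by modules $B_K/\fq$ with $\fq$ prime, and embed each in its fraction field $K'$. The corresponding graded piece embeds in $E(w')$, where $w'$ is the word over $K'$ obtained by placing a point in the junction. All of these words have smaller weight than $w$.
\end{proof}

\section{Associated words} \label{s:assoc}

\subsection{The main theorem}

We say that a word $w$ over a field is {\bf associated} to a module $M$ if some non-zero submodule of $M$ embeds in $E(w)$.

\begin{theorem} \label{thm:assoc}
Every non-zero module has an associated prime word. Every finitely generated module has a finite filtration whose graded pieces embed in modules $E(w)$ with $w$ prime.
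\end{theorem}

The second statement follows from the first by noetherianity. By Proposition~\ref{prop:reduce}, it is enough to find an associated word, prime or not. A non-zero module contains a non-zero torsion-free $\bk/\fq$-module for some prime $\fq$, and this is essential in its localization. We can therefore work with modules over a field $F$. In the rest of this section $B$, $V$, and $A$ are extended to $F$, morphisms are $F$-linear, and words are taken over extensions of $F$.

\subsection{The first letter}

Let $Q$ be a letter over a field $K$. We say that a module $M$ over $K$ is {\bf $Q$-free} if left multiplication induces injective maps $Q \otimes_K M_n \to M_{n+1}$. The maps $Q^{\otimes i} \otimes_K M_n \to M_{n+i}$ are then injective too.

\begin{lemma} \label{lem:first}
Let $M \ne 0$ be a module over $F$ whose non-zero elements all have the same annihilator $\fa$. Then there exist an extension $K/F$, a letter $Q$ over $K$, and a $Q$-free module $J$ over $K$ such that:
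\begin{enumerate}
\item $M$ is an essential $F$-submodule of $J$, and $\fa$ is the kernel of $A \to A(Q)$;
\item for each $\gamma \in K$ there are $\delta,\delta' \in A$ with $\delta \notin \fa$ and $\gamma\delta=\delta'$ in $A(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=I[\fa]$, where $I$ is the injective envelope of $M$. Every non-zero element of $J$ has annihilator $\fa$, since the submodule it generates meets $M$. Thus non-zero elements of $D=A/\fa$ act injectively on $J$, and $D$ is a domain. Any morphism from a submodule of $J$ to $J$ extends to $J$.

\step{1}{the field.} Suppose that $\delta \ne 0$ and $\delta'$ are elements of $D$ of equal degree, and that every operator killing $\delta$ kills $\delta'$. We claim that there is an endomorphism $\gamma$ of $J$ with $\gamma\delta=\delta'$ as maps on $J$. There is a morphism $\phi \colon (\delta) \to D$ taking $\delta$ to $\delta'$. It commutes with left and right multiplication, so $\delta\phi(g)=\phi(\delta g)=\delta' g$ for $g \in (\delta)$. Given $z=\sum g_jy_j$ in $(\delta)J$, the element $z'=\sum \phi(g_j)y_j$ satisfies $\delta z'=\delta' z$. This equation shows that $z \mapsto z'$ is well-defined and commutes with operators. Any extension of this map to $J$ proves the claim.

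Let $K$ be the set of endomorphisms $\gamma$ of $J$ such that $\gamma\delta=\delta'$ for some $\delta \ne 0$ and $\delta'$ in $D$. It is an $F$-algebra, since we may multiply denominators. It is commutative, since every endomorphism commutes with $\delta$ and $\delta'$, and so with $\gamma$. If $\gamma \ne 0$ then $\delta' \ne 0$, so $\gamma$ is injective. As $\gamma \cdot f\delta=f\delta'$ for any operator $f$, every operator killing $\delta'$ kills $\delta$, and the claim provides an inverse for $\gamma$. Thus $K$ is a field and $J$ is a module over $K$.

\step{2}{the letter.} Let $Q$ be the quotient of $V_K$ by the elements that act by zero on $J$. It remains to show that $J$ is $Q$-free. If not, there is a relation $\sum_{i=1}^s v_iy_i=0$ with $y_1 \ne 0$, where the $v_i \in V$ are independent in $Q$. Alternating the first position with $v_2,\ldots,v_s$ gives $(v_1 \wedge \cdots \wedge v_s)y_1=0$, so this wedge vanishes in $D$. Passing to a subset, we may assume that no smaller wedge of the $v_i$ vanishes in $D$. Expanding along the last position gives
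\[
\sum_{i=1}^s \delta_iv_i=0, \qquad \delta_i=\pm \bigwedge_{j \ne i} v_j \ne 0.
\]
For $i<s$, alternate the last position with the $v_j$ for $j \ne i,s$. Only two terms survive, and we find $\delta_i\delta_s=\pm\delta_s\delta_i$. Hence $f\delta_s=0$ implies $(f\delta_i)\delta_s=0$, and so $f\delta_i=0$. By Step~1, $\delta_i=\gamma_i\delta_s$ with $\gamma_i \in K$ and $\gamma_s=1$. But then $\sum \gamma_iv_i$ acts by zero on $J$, contradicting the independence of the $v_i$.
\end{proof}

\subsection{Proof of the theorem}

Call a module $M$ over $F$ {\bf good} if, for every extension $F'/F$, every non-zero subquotient of $M_{F'}$ has an associated word. Good modules are stable under subquotients, direct sums, and extension of scalars. It suffices to show that $P_n$ is good, over every field. We proceed by induction on $n$, and suppose that $P_n$ is not good.

\step{1}{a minimal counterexample.} We can find a field $F$ and a quotient $M$ of $P_n$ over $F$ that is not good, but such that every proper quotient of every $M_{F'}$ is good. Indeed, otherwise we could alternately extend scalars and take proper quotients forever, which would contradict the noetherianity of $P_n$ over the union of the fields. After enlarging $F$, some non-zero subquotient $M'$ of $M$ has no associated word. It must be a submodule, and it must meet every non-zero submodule $L$, since $M/L$ is good. Therefore $M$ itself has no associated word.

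Let $\fa$ be maximal among annihilators of non-zero elements of $M$, and apply Lemma~\ref{lem:first} to $M'=M[\fa]$, reusing the notation. If there is some $\gamma \in K \setminus F$, then the map $K \otimes M' \to J$ kills a non-zero element of the form $\gamma \otimes \delta y-1 \otimes \delta' y$. Its image is then a subquotient of a proper quotient of $M_K$, and so has an associated word. Since $M'$ is essential in $J$, so does $M$, a contradiction. Thus $K=F$. Write $Q=V/U$. Then $M'$ is $Q$-free, and $\fa$ is generated by $U$.

\step{2}{$\Sigma M'$ has no non-zero good submodule.} Suppose $N$ is one. We may assume that it is stable under the extra action of $B$. The submodule $QM' \cong Q \otimes M'$ of $\Sigma M'$ is a direct sum of copies of $M'$, and $M'$ has no non-zero good submodule. Therefore $N \cap QM'=0$.

Shrinking $N$, we may assume that it is a torsion-free $B/\fq$-module for some prime $\fq$. Its localization is a quotient of $\kappa(\fq) \otimes_F N$, and so has an associated word. Shrinking again, we obtain an embedding $N \subset E(w)$ under which $B$ acts through a point $x$. Let $\Pi N$ be the module that vanishes in degree~0, has shift $N$, and on which insertion in slot~0 is zero. Then $\Pi N \subset E(xw)$. The formula $u|y \mapsto uy$ defines a morphism $A(Q) \star \Pi N \to M'$. It is injective: in a relation, consider the terms in which $u$ has least degree, and use that $M'$ is $Q$-free and $N \cap QM'=0$. Thus $Qxw$ is associated to $M$, a contradiction.

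It follows that $M' \ne M$. Indeed, suppose they are equal. If $n=0$ then $M \cong A(Q)$. If $n>0$ then the generator of $M$ generates a non-zero quotient of $P_{n-1}$ inside $\Sigma M'$, which is good by induction. Both are impossible.

\step{3}{comparison with a cut product.} Since $M/M'$ is non-zero and good, it has a non-zero submodule $N$ that embeds in some $E(w)$. We may assume that all non-zero elements of $N$ have the same annihilator $\fa'$. Apply Lemma~\ref{lem:first} to $N$, and denote the resulting data by $K$, $Q'=V_K/U'$, and $J$. Let $M'' \subset M$ be the inverse image of $N$, and write $y \mapsto \bar{y}$ for the map $M'' \to N$.

The submodule $UM''$ of $\Sigma M$ is non-zero. It is a quotient of $U \otimes N$, and so it is good. By Step~2 it meets $\Sigma M'$ in zero. Thus $UM'' \to UN$ is bijective.

Let $Y$ be the span of the elements $u \cdot (1|\bar{y})$ of $A(Q) \star N$, for $u \in \fa$ and $y \in M''$. Choose a basis for a complement of $U$ in $V$, and let $S$ be the set of monomials in this basis. Then $\fa=\bigoplus_{s \in S} sUA$. For $u \in UA$ we have $u \cdot (1|\bar{y})=1|u\bar{y}$, while $s \cdot (1|\bar{y})$ is $s|\bar{y}$ plus terms with earlier cuts. Hence
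\[
Y=\bigoplus_{s \in S} s \cdot (1|UN),
\]
and each summand is a copy of $UN \cong UM''$. There is therefore a linear map
\[
\mu \colon Y \to M, \qquad \mu(u \cdot (1|\bar{y}))=uy \quad (u \in \fa).
\]
An insertion or multiplication acts on both $u \cdot (1|\bar{y})$ and $uy$ through $u$, or on both through $y$. Thus $Y$ is a non-zero submodule of $E(Qw)$ and $\mu$ is a morphism. As $M$ has no associated word, $\mu$ is not injective.

We draw two conclusions. First, $U' \not\subset U_K$. Otherwise $Q'$ is the direct sum of the span of $U$ and the span of its complement. As $J$ is $Q'$-free, the map $\bigoplus_{s \in S} s \otimes UN \to N$ is then injective, and so $\mu$ is injective.

Second, some $y \in M'' \setminus M'$ is killed by $\fa \cap \fa'$. To see this, take a non-zero $z \in \ker(\mu)$, and let $i$ be the earliest cut occurring in it. Write the component with cut $i$ as $\sum_j s_j|\bar{y}_j$, with distinct $s_j \in S$ and $\bar{y}_1 \ne 0$. Insert an element $u \in \fa \cap \fa'$ in slot $i$. This kills the components with later cuts, since $u \in \fa$. The result is $\sum_j s_ju \cdot (1|\bar{y}_j)$, since $u\bar{y}_j=0$. Applying $\mu$ gives $\sum_j s_j(uy_j)=0$. The elements $uy_j$ lie in the $Q$-free module $M'$, so $uy_1=0$. Thus $y=y_1$ is as required.

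\step{4}{the contradiction.} Let $L$ be the submodule generated by $y$; it is killed by $\fa \cap \fa'$. Since $U' \not\subset U_K$, there are elements of $V$ that are independent in $Q$ but dependent in $V_K/(U_K+U')$. Let $u$ be their wedge. Then $u \notin \fa$, but
\[
u=\sum_l \gamma_lu_l \quad \text{in $A(Q')$}
\]
for some $\gamma_l \in K$ and $u_l \in \fa$. Let $\delta$ be the product of denominators for the $\gamma_l$ and an element of $U \setminus \fa'$; such an element exists because $UN \ne 0$. Then $\delta \in \fa \setminus \fa'$, and for each $g \in (\delta)$ there are $g^{(l)} \in A$ with $g^{(l)}=\gamma_lg$ in $A(Q')$. Note that $ug-\sum_l u_lg^{(l)}$ lies in $\fa \cap \fa'$.

Suppose $z=\sum_j g_jy_j$ lies in $M'$, where $g_j \in (\delta)$ and $y_j \in L$. Then
\[
uz=\sum_l u_lz_l, \qquad z_l=\sum_j g_j^{(l)}y_j.
\]
In $J$ we have $\bar{z}_l=\gamma_l\bar{z}=0$. Thus $z_l \in M'$, so $uz=0$, and so $z=0$. We have shown that $(\delta)L$ embeds in $N$. It is non-zero, since $\delta\bar{y} \ne 0$. Therefore $M$ has an associated word. This contradiction proves Theorem~\ref{thm:assoc}. \qed

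\section{The theorem on level} \label{s:level}

\subsection{The main theorem}

We return to the category $\cC$. In particular, submodules and morphisms are only required to be $\bk$-linear.

\begin{theorem} \label{thm:level}
Let $w$ and $w'$ be prime words, over fields $K$ and $K'$. Let $L$ be a submodule of $E(w)$, and let $\phi \colon L \to E(w')$ be a non-zero morphism. Then either $\lev(w')<\lev(w)$, or else $w'=w$ and $\phi$ is multiplication by an element of $K$.
\end{theorem}

We assume from now on that $\lev(w') \ge \lev(w)$. Two words have the same {\bf shape} if they have letters and points in the same places, and corresponding letters have the same polynomial $h_Q$. Such words have the same types.

\begin{lemma} \label{lem:shape}
The words $w$ and $w'$ have the same shape. If $z \in L$ and $z_{\sigma}=0$ for a type $\sigma$, then $\phi(z)_{\sigma}=0$.
\end{lemma}

\begin{proof}
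Let $z \in L$, and let $\sigma$ be a type for $w'$ with $\phi(z)_{\sigma} \ne 0$. We must show that the shapes agree and that $z_{\sigma} \ne 0$.

\step{1}{a test operator.} For a letter $Q$ of either word, let $q(Q)$ be the dimension of the span of $V_{\le e}$ in $Q$. Take $e$ so large that:
\begin{itemize}
\item the numbers $q(Q)$ are positive, and are ordered in the same way as the $h_Q$;
\item $z$ is a sum of tensors whose factors lie in these spans;
\item at each junction $QQ'$ of $w'$, the span of $V_{\le e}$ in $Q \oplus Q'$ has dimension greater than both $q(Q)$ and $q(Q')$.
\end{itemize}
The last condition can be met because $w'$ is reduced. For each letter $Q$ of $w'$, choose $q(Q)$ elements of $V_{\le e}$ that are independent in $Q$, and let $\omega_Q$ be their wedge. Let $f$ be the operator that does the following to the blocks of $\sigma$.
\begin{itemize}
\item For each letter $Q$, it inserts $m+1$ copies of $\omega_Q$ at each end of the block, where $m$ is the length of $w$.
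\item For each junction $QQ'$, it inserts between the two blocks a wedge of $\max(q(Q),q(Q'))+1$ elements of $V_{\le e}$ that are independent in $Q \oplus Q'$.
\item For each point, it alternates the corresponding position with the vectors of $\omega_Q$, where $Q$ is an adjacent letter with $q(Q)$ maximal. If there is no adjacent letter, the position is left alone.
\end{itemize}
Insertions that fall in the same slot are arranged in the order of $w'$. Each copy of $\omega_Q$, each junction, and each point now occupies an interval of positions. We call these disjoint intervals {\bf tests}. The test of a junction or point is longer than $q(Q)$ for each adjacent letter $Q$.

We claim that $f\phi(z) \ne 0$. Extend $\sigma$ to the new positions as follows. Send each copy of $\omega_Q$ to $Q$. Cut the test of a junction at a place where the image of its wedge in $Q^{\otimes i} \otimes Q'^{\otimes j}$ is non-zero; there is one because the wedge is non-zero over $Q \oplus Q'$. In the test of a point, put the point at one end and send the remaining positions to the chosen adjacent letter. By the insertion rule, this component of $f\phi(z)$ is the tensor product of $\phi(z)_{\sigma}$ with non-zero tensors. This proves the claim.

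Consequently, $(fz)_{\tau} \ne 0$ for some type $\tau$ for $w$. We record two properties of $\tau$.
\begin{enumerate}
\item[(i)] The test of a point contains at most one position that $\tau$ sends to a point, and other tests contain none. This is the insertion rule.
\item[(ii)] If a test lies within the block of a letter $Q$ of $w$, then its length is at most $q(Q)$. Indeed, the factors of $(fz)_{\tau}$ along the test form wedges of vectors in the span of $V_{\le e}$.
\end{enumerate}

\step{2}{the letters.} Let $Q$ be a letter of $w'$. As $\tau$ takes at most $m$ values, it is constant on one of the copies of $\omega_Q$ at the left end of the block. Its value there is a letter $\pi(Q)$ of $w$, and $q(Q) \le q(\pi(Q))$ by (ii). The map $\pi$, on occurrences of letters, is weakly increasing. If it takes the same value on two successive letters $Q$ and $Q'$, then all tests between them lie in one block. Thus $q(Q)$ and $q(Q')$ are both less than $q(\pi(Q))$, by (ii). Since $\wt(w') \ge \wt(w)$, it follows that $\pi$ is a bijection and preserves the polynomials $h_Q$. The same reasoning applies to the copies of $\omega_Q$ at the right ends. Therefore $\tau$ sends all old positions in the block of $Q$ to $\pi(Q)$.

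\step{3}{the junctions and points.} The letters divide each word into {\bf gaps}, including one at each end, and $\pi$ matches the gaps of the two words. By (i) and (ii), the test of a junction of $w'$ contains no point and does not lie in a single block. The matching gap of $w$ is therefore a junction. Since $\wt(w') \ge \wt(w)$, the word $w$ has no other junctions.

Now consider a gap of $w'$ that contains points. Let $q$ and $q'$ be the numbers attached to the letters on its left and right, with the value~0 for a missing letter. By symmetry, assume $q \ge q'$. The matching gap of $w$ is not a junction, so a test in our gap that contains no point of $\tau$ lies in the block of one of these two letters. The first test is longer than $q$, and so contains a point. The last test is longer than $q'$, and cannot lie in the block of the left letter, so it contains a point too. Any tests between these two are then points as well.

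Together with (i) and Step~2, this shows that the test of each point contains exactly one point of $\tau$, and that $\tau$ has no other points. So the two words have the same shape. Moreover, in every term of $f$ that contributes to $(fz)_{\tau}$, the restriction of $\tau$ to the old positions is $\sigma$. Hence $z_{\sigma} \ne 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Let $Q_i$ and $Q'_i$ be the letters of $w$ and $w'$, and let $r$ be the number of points. We identify $\bigoplus_{\sigma} E(w)_{\sigma}$ with the multigraded $K$-algebra $\bigotimes_i A(Q_i)$. Evaluation at the letters and points gives a homomorphism
\[
\epsilon \colon B^{\otimes r} \otimes \bigotimes_i A(V) \to \bigotimes_i A(Q_i),
\]
where the source is formed over $\bk$. Define $\epsilon'$ similarly for $w'$. A multihomogeneous element $u$ of the source and a type $\sigma$ define an operator $g$, which multiplies at the points and inserts at the right end of the block of each letter. If $\hat{\sigma}$ is the enlarged type, then
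\[
(gz)_{\hat{\sigma}}=z_{\sigma}\,\epsilon(u), \qquad \phi(gz)_{\hat{\sigma}}=\phi(z)_{\sigma}\,\epsilon'(u).
\]
Choosing $z$ and $\sigma$ with $\phi(z)_{\sigma} \ne 0$, we see from Lemma~\ref{lem:shape} that $\epsilon(u)=0$ implies $\epsilon'(u)=0$.

Take $e \gg 0$, choose elements of $V_{\le e}$ forming a basis for its span in $Q'_i$, and let $\delta_i$ be their wedge. Then $\epsilon(\delta_i) \ne 0$, so these elements also form a basis for the span in $Q_i$. Let $\gamma$ and $\gamma'$ be the resulting tuples of coordinates of $w$ and $w'$. By Cramer's rule, the product of $\delta_i$ with a coordinate of $Q_i$ is another wedge of elements of $V_{\le e}$, and the same wedge serves for $Q'_i$. So for any polynomial $p$ over $\bk$ and any $N \ge \deg(p)$, there is a multihomogeneous $u$ with
\begin{equation} \label{eq:cramer}
\epsilon(u)=p(\gamma) \prod_i \epsilon(\delta_i)^N, \qquad \epsilon'(u)=p(\gamma') \prod_i \epsilon'(\delta_i)^N.
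\end{equation}
Thus $p(\gamma)=0$ implies $p(\gamma')=0$; that is, $\gamma'$ is a specialization of $\gamma$ in affine space over $\bk$. The weights are equal, so $d(K') \ge d(K)$, and the specialization is not proper. We conclude that $w'=w$.

Finally, let $y,z \in L$ and let $\sigma$ and $\tau$ be types. Each element of $K$ is a ratio of polynomials in $\gamma$. By \eqref{eq:cramer}, there is therefore a multihomogeneous $\Delta \ne 0$ such that $y_{\tau}\Delta$ and $z_{\sigma}\Delta$ lie in the image of $\epsilon$. Let $g$ be the operator that appends a lift of $y_{\tau}\Delta$ to the blocks of $\sigma$. Let $g'$ be the operator that inserts a lift of $z_{\sigma}\Delta$ around the blocks of $\tau$, with the factors belonging to $z_{\sigma}$ on the left and those belonging to $\Delta$ on the right. The enlarged types agree, and the components of $gz$ and $g'y$ of this type both equal $z_{\sigma}y_{\tau}\Delta$. Applying Lemma~\ref{lem:shape} to $gz-g'y$ and cancelling $\Delta$, we obtain
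\[
\phi(z)_{\sigma} \otimes y_{\tau}=z_{\sigma} \otimes \phi(y)_{\tau} \quad \text{in } E(w)_{\sigma} \otimes_K E(w)_{\tau}.
\]
Fixing $y$ and $\tau$ with $y_{\tau} \ne 0$, we see that $\phi$ is a scalar.
\end{proof}

\subsection{Some consequences}

For a level $\alpha$, let $\cC_{<\alpha}$ be the category of modules $M$ such that every prime word associated to a subquotient of $M$ has level $<\alpha$. Define $\cC_{\le \alpha}$ similarly. These are localizing subcategories.

\begin{corollary} \label{cor:level}
Let $w$ be a word of level $\alpha$. Then $E(w) \in \cC_{\le \alpha}$. If $w$ is prime, then every proper quotient of $E(w)$ lies in $\cC_{<\alpha}$, and any two non-zero submodules of $E(w)$ have non-zero intersection.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:reduce}, we may assume that $w$ is prime. The first two claims are then immediate from the theorem, since a non-zero scalar is injective. If $L \oplus L' \subset E(w)$ with both summands non-zero, then the projection to $L$ contradicts the theorem.
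\end{proof}

\begin{theorem} \label{thm:inj}
Taking the injective envelope of $E(w)$ gives a bijection from the set of prime words to the set of isomorphism classes of indecomposable injectives in $\cC$.
\end{theorem}

\begin{proof}
These envelopes are indecomposable by Corollary~\ref{cor:level}. An indecomposable injective is the envelope of each of its non-zero submodules, so the map is surjective by Theorem~\ref{thm:assoc}. If $E(w)$ and $E(w')$ have isomorphic envelopes then they have a non-zero submodule in common. Applying Theorem~\ref{thm:level} in both directions gives $w=w'$.
\end{proof}

\section{Families of words and the derived category} \label{s:families}

\subsection{Families}

A {\bf family} is a triple $(T,W,\cG)$ consisting of:
\begin{itemize}
\item a projective $\bk$-scheme $T$;
\item a finite sequence $W$ made up of $r$ copies of the symbol $\bullet$ and some letters over $T$, that is, $T$-flat coherent quotients of the pullback of $V$ to $T \times X$;
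\item a coherent sheaf $\cG$ on $Y=T \times X^r$.
\end{itemize}
Reading the $i$th copy of $\bullet$ as the $i$th projection $Y \to X$, we obtain a word over each affine open subset of $Y$, and so a quasi-coherent sheaf of modules $E(W)$ that is flat over $Y$. The {\bf standard complex} of the family is
\[
\bE(T,W,\cG)=\mathrm{R}\Gamma(Y,E(W) \otimes_{\cO_Y} \cG).
\]
We compute it with a \v{C}ech complex, which is a bounded complex in $\cC$. The definition also makes sense for quasi-coherent $\cG$.

Each $y \in Y$ gives a word $W_y$ over $\kappa(y)$. If $y'$ is a proper specialization of $y$, then
\begin{equation} \label{eq:special}
\lev(W_{y'})<\lev(W_y).
\end{equation}
Indeed, tensor powers of a letter are torsion-free over the closure of $y$. So a wedge that vanishes at $y$ also vanishes at $y'$, and the polynomials $h_Q$ do not increase. Meanwhile $d$ strictly decreases. We define the {\bf level} of a family to be the maximum of $\lev(W_y)$ over the support of $\cG$.

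\begin{proposition} \label{prop:coh}
The cohomology of a standard complex is finitely generated. If $\cG$ is quasi-coherent and $\lev(W_y)<\alpha$ whenever $\cG_y \ne 0$, then the cohomology of $\bE(T,W,\cG)$ lies in $\cC_{<\alpha}$. The same holds with $\le$ in place of $<$.
\end{proposition}

\begin{proof}
Embed $T$ in $\bP^N$ and push $E(W) \otimes \cG$ forward along the affine map $Y \to \bP^N$. By Proposition~\ref{prop:noeth}, we get a sheaf of modules that is finitely generated over each affine open. Any such sheaf is a quotient of a finite sum of sheaves $P_n \otimes \cO(j)$, and the kernel is a sheaf of the same kind. The modules $\rH^i(P_n \otimes \cO(j))=P_n \otimes \rH^i(\cO(j))$ are finitely generated. The first statement now follows by descending induction on the cohomological degree.

For the other statements, consider an affine open $\Spec(C)$ of $Y$. The sections of $\cG$ form a directed union of $C$-modules having finite filtrations with pieces $C/\fq \subset \kappa(\fq)$, where $\cG_{\fq} \ne 0$. As $E(W)$ is flat, Corollary~\ref{cor:level} shows that the terms of the \v{C}ech complex lie in the required category.
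\end{proof}

\subsection{Models} \label{ss:models}

Let $w$ be a prime word over $K$, and let $K_0 \subset K$ be the field of definition of its letters. Embed $X$ in an affine space, and extend $V$ to a coherent sheaf on the projective space containing it. Each letter extends to a quotient of this sheaf over $K_0$. Flat quotients with a given Hilbert polynomial are represented by a projective $\bk$-scheme \cite{Quot}, so the letters define a $K_0$-point of a product of such schemes. Let $T$ be the closure of its image. This is an integral scheme with function field $K_0$. Let $W$ be the sequence obtained from $w$ by replacing the letters with the universal quotients, restricted to $T \times X$, and the points with $\bullet$. The word $w$ gives a $K$-point of $T \times X^r$, whose closure $Z$ has function field $K$.

We call $F_w=(T,W,\cO_Z)$ a {\bf model} of $w$, and we fix one for each $w$. It has the same level as $w$. We write $H^i_w$ for the cohomology modules of $\bE(F_w)$.

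\begin{proposition} \label{prop:model}
Let $\alpha=\lev(w)$. Then $H^0_w$ is a non-zero submodule of $E(w)$, and $H^i_w \in \cC_{<\alpha}$ for $i>0$.
\end{proposition}

\begin{proof}
Let $\mathcal{K}$ be the sheaf of rational functions on $Z$, so that $\bE(T,W,\mathcal{K})=E(w)$. The cohomology of $\bE(T,W,\mathcal{K}/\cO_Z)$ lies in $\cC_{<\alpha}$, by \eqref{eq:special} and Proposition~\ref{prop:coh}, whereas $E(w)$ does not. Now use the long exact sequence.
\end{proof}

\subsection{Generators for the derived category}

\begin{theorem} \label{thm:dergen}
The complexes $\bE(F_w)$, for $w$ prime, generate $\Db(\cC)$ as a triangulated category. More precisely, each finitely generated object of $\cC_{\le \alpha}$ lies in the triangulated subcategory generated by those with $\lev(w) \le \alpha$.
\end{theorem}

\begin{proof}
Call this subcategory $\mathcal{D}$. By induction on $\alpha$ and Theorem~\ref{thm:assoc}, it contains the finitely generated objects of $\cC_{<\alpha}$. By Theorem~\ref{thm:assoc} again, it suffices to show that it contains each non-zero finitely generated submodule $L$ of $E(w)$, where $w$ is prime of level $\alpha$. Proposition~\ref{prop:model} shows that $H^0_w \in \mathcal{D}$. By Corollary~\ref{cor:level}, the modules $(L+H^0_w)/H^0_w$ and $(L+H^0_w)/L$ lie in $\cC_{<\alpha}$. Therefore $L \in \mathcal{D}$.
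\end{proof}

\section{Grothendieck groups} \label{s:groth}

\subsection{The relations}

Let $\Theta$ be the abelian group with a generator $[T,W,\cG]$ for each family, subject to the following relations.
\begin{enumerate}
\item[(R1)] The symbol is additive for short exact sequences in $\cG$. For a morphism $g \colon T' \to T$,
\[
[T',g^*W,\cG]=\sum_i (-1)^i [T,W,\mathrm{R}^i(g \times 1)_*\cG].
\]
\item[(R2)] A zero letter may be deleted from $W$.
\item[(R3)] If the letter $\cQ'$ is a quotient of the letter $\cQ$, then
\[
[T,W_1\cQ\cQ'W_2,\cG]=[T,W_1\cQ W_2,\cG]+[T,W_1\cQ{\bullet}\cQ'W_2,\cG \boxtimes_T \cQ'],
\]
where in the last sheaf $\cQ'$ is placed on the new copy of $X$. The mirror image of this relation also holds.
\end{enumerate}
These relations are satisfied by the Euler characteristics of standard complexes. For (R1) this follows from the flatness of $E(W)$, the projection formula, and the Leray spectral sequence. For (R3) it is Proposition~\ref{prop:absorb}. We thus have a homomorphism $\chi \colon \Theta \to \rK(\cC)$.

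\subsection{The main theorem}

\begin{theorem} \label{thm:pres}
The map $\chi \colon \Theta \to \rK(\cC)$ is an isomorphism.
\end{theorem}

Let $\Theta_{\le \alpha}$ be the group defined by the families of level $\le \alpha$ and the relations involving only those families. Define $\Theta_{<\alpha}$ similarly. By Proposition~\ref{prop:coh}, we have maps $\chi \colon \Theta_{\le \alpha} \to \rK(\cC_{\le \alpha})$.

\begin{lemma} \label{lem:span}
The group $\Theta_{\le \alpha}$ is generated by the image of $\Theta_{<\alpha}$ and the models $[F_w]$ of level $\alpha$.
\end{lemma}

\begin{proof}
We work modulo the image of $\Theta_{<\alpha}$. By (R1) and \eqref{eq:special}, it is enough to consider a family $(T,W,\cO_Z)$ in which $T$ and $Z$ are integral and $Z$ dominates $T$. Flat quotients over $T$ are torsion-free. So a letter is zero, or is a quotient of another, as soon as this holds at the generic point. If the generic word is not reduced, then (R2) or (R3) applies and lowers the level.

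Otherwise the generic word descends to a prime word $w$ of level $\le \alpha$. Let $(T_w,W_w,\cO_{Z_w})$ be its model. The function field of $T_w$ is contained in that of $T$. Let $T'$ be the closure of the graph of the resulting rational map $T \dashrightarrow T_w$, and let $Z' \subset T' \times X^r$ be the strict transform of $Z$. The pullbacks of $W$ and $W_w$ to $T'$ agree generically, and so they agree. Apply (R1) to $\cO_{Z'}$ and the two projections. The first gives $[T,W,\cO_Z]$, since $Z' \to Z$ is birational. The second gives a multiple of $[F_w]$, since $Z'$ maps to $Z_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
We show by induction on $\alpha$ that $\chi \colon \Theta_{\le \alpha} \to \rK(\cC_{\le \alpha})$ is an isomorphism; the theorem then follows on passing to the direct limit. The map is surjective by Theorem~\ref{thm:dergen}, so it is enough to construct a left inverse $\theta$. By induction $\rK(\cC_{<\alpha}) \cong \Theta_{<\alpha}$, and this defines $\theta(M) \in \Theta_{\le \alpha}$ for finitely generated $M \in \cC_{<\alpha}$.

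Let $w$ be a prime word over $K$ of level $\alpha$, with model $(T,W,\cO_Z)$. For non-zero finitely generated submodules $L$ and $L'$ of $E(w)$, Corollary~\ref{cor:level} allows us to define
\[
(L:L')=\theta(L/(L \cap L'))-\theta(L'/(L \cap L')).
\]
We have $(L:L')+(L':L'')=(L:L'')$, and $(\gamma L:\gamma L')=(L:L')$ for $\gamma \in K^{\times}$. It follows that $(\gamma L:L)$ does not depend on $L$. We claim that it vanishes. Choose a non-zero ideal sheaf $\cJ \subset \cO_Z$ with $\gamma\cJ \subset \cO_Z$, and take $L=\rH^0\bE(T,W,\cJ)$. Compare the long exact sequences for the inclusions of $\cJ$ and $\gamma\cJ$ in $\cO_Z$. All terms after the first two lie in $\cC_{<\alpha}$, and $\cJ \cong \gamma\cJ$. We therefore find
\[
(\gamma L:L)=\theta(H^0_w/L)-\theta(H^0_w/\gamma L)=[T,W,\cO_Z/\cJ]-[T,W,\cO_Z/\gamma\cJ].
\]
This is zero in $\Theta_{\le \alpha}$ by (R1), as claimed. Now put
\[
\theta(L)=[F_w]-\sum_{i>0} (-1)^i\theta(H^i_w)+(L:H^0_w).
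\]
By Theorem~\ref{thm:level}, the abstract module $L$ determines $w$, and determines its embedding up to a scalar. Thus $\theta(L)$ depends only on the isomorphism class of $L$. Moreover, $\theta(L)=\theta(L')+\theta(L/L')$ for every non-zero submodule $L'$ of $L$.

We have now defined $\theta$ on a class of modules that is closed under subquotients, and it is additive on short exact sequences within this class. By Theorem~\ref{thm:assoc}, every finitely generated object of $\cC_{\le \alpha}$ has a finite filtration with pieces in the class. By the Schreier refinement theorem, $\theta$ extends to a homomorphism on $\rK(\cC_{\le \alpha})$. By construction, $\theta\chi$ fixes the generators in Lemma~\ref{lem:span}, and so it is the identity.
\end{proof}

\section{Polynomial rings} \label{s:poly}

\subsection{The main theorem}

We now take $V=B=\bk[x_1,\ldots,x_c]$, so that $\cC$ is the category of $\OI$-modules over $n \mapsto R_n=\bk[x_{i,j} \mid j \le n]$. For a non-empty word $\lambda=\lambda_0 \cdots \lambda_r$ in $\{a,b\}$, put
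\[
\underline{\bE}^{\lambda}_R=A_{\lambda_0} \star \langle B \rangle \star A_{\lambda_1} \star \cdots \star \langle B \rangle \star A_{\lambda_r}, \qquad A_a=A(B), \quad A_b=A(0).
\]
In degree $n$, this is $R_n$ tensored with the degree $n+1$ piece of the graded standard module $\underline{\bE}^{\lambda}$ of \cite{GS}.

\begin{theorem} \label{thm:poly}
We have the following:
\begin{enumerate}
\item The maps $[N] \mapsto [N \otimes \underline{\bE}^{\lambda}_R]$ give an isomorphism $\bigoplus_{\lambda} \rG_0(\bk) \to \rK(\cC)$, where the sum is over all non-empty words in $\{a,b\}$.
\item The maps $[N] \mapsto [N \otimes R \otimes \bE^{\lambda}]$ give an isomorphism $\bigoplus_{\lambda} \rG_0(\bk) \to \rK(\Rep(\cI;R))$, where the sum is over all words in $\{a,b\}$.
\end{enumerate}
\end{theorem}

We use two standard facts about a noetherian scheme $T$ \cite[\S 7]{Quillen}. First, pullback gives an isomorphism $\rG_0(T) \cong \rG_0(T \times \mathbf{A}^n)$; its inverse is derived restriction to the origin. Second, $\rG_0(T \times \bP^n)$ is a direct sum of $n+1$ copies of $\rG_0(T)$, given by the products with the classes of linear subspaces.

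\subsection{Thin letters}

By the first fact, we can write the generators of $\Theta$ as $[T,W,\xi]$ with $\xi \in \rG_0(T)$. For a letter $\cQ$ over $T$, the Koszul complex of $x_1,\ldots,x_c$ on $\cQ$ is a bounded complex of flat $\cO_T$-modules with coherent cohomology. It is therefore perfect. Let $\rho(\cQ)$ be its class, which acts on $\rG_0(T)$ and is compatible with base change. In this notation, the last term of (R3) has coefficient $\rho(\cQ')\xi$. We abbreviate (R3) as
\begin{equation} \label{eq:R3}
\cQ\,(1-\rho(\cQ')\bullet)\,\cQ'=\cQ=\cQ'\,(1-\rho(\cQ')\bullet)\,\cQ.
\end{equation}
An identity written in this way is asserted inside every sequence over $T$, and for every $\xi$.

The rank of $\rho(\cQ)$ at $t \in T$ is the rank of $\cQ_t$ as a module over the polynomial ring. So when $T$ is connected there are two possibilities. Either $\cQ$ is the structure sheaf of $T \times X$ and $\rho(\cQ)=1$, in which case we call $\cQ$ {\bf full}; or every fiber of $\cQ$ is a proper quotient and $\rho(\cQ)$ has rank zero, in which case we call $\cQ$ {\bf thin}. A class of rank zero takes the class of an integral subscheme to a class with smaller support. By noetherian induction, it acts locally nilpotently on $\rG_0(T)$.

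\begin{proposition} \label{prop:thin}
If $\cQ$ is thin then $(1-\rho(\cQ)\bullet)\,\cQ=1$, and so $\cQ=\sum_{n \ge 0} \rho(\cQ)^n \bullet^n$.
\end{proposition}

\begin{proof}
The second identity follows from the first by iteration. If $c=0$ then $\cQ=0$ and the first is (R2). So assume $c \ge 1$. Let $\bP_e$ be the projective space of non-zero polynomials of degree $\le e$. It carries a letter $\cH$, the structure sheaf of the universal hypersurface.

\step{1}{two hypersurfaces.} Let $W_1$ and $W_2$ be sequences over $T$, and let $\cH_1$ and $\cH_2$ be the two universal letters over $T'=T \times \bP_d \times \bP_e$. We claim that
\begin{equation} \label{eq:two}
[T',W_1\cH_1\cH_2W_2,\zeta]=[T',W_1\cH_1W_2,\zeta]+[T',W_1\cH_1{\bullet}\cH_2W_2,\rho(\cH_2)\zeta]
\end{equation}
for all $\zeta \in \rG_0(T')$, even though $\cH_2$ need not be a quotient of $\cH_1$. By (R1), we are free to increase $d$ and $e$. Consider the maps
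\[
\nu \colon T \times \bP_d \times \bP_e \to T \times \bP_{d+e} \times \bP_e, \qquad (t,g,f) \mapsto (t,gf,f).
\]
Since $\nu^*\cH_2$ is a quotient of $\nu^*\cH_1$, relations (R1) and (R3) prove \eqref{eq:two} when $\zeta$ is in the image of $\nu_*$. It thus suffices to show that $\nu_*$ is surjective in the limit over $d$ and $e$.

Attach to $\zeta$ the function $h_{\zeta}(m,n)=\mathrm{pr}_{T*}(\zeta \otimes \cO(m,n))$. By the second fact above, this identifies the limit of the groups $\rG_0(T')$ with the group of finite sums $\sum \xi_{i,j}\binom{m}{i}\binom{n}{j}$, where $\xi_{i,j} \in \rG_0(T)$. Since $\nu^*\cO(m,n)=\cO(m,m+n)$, the map $\nu_*$ takes $h(m,n)$ to $h(m,m+n)$. This substitution is invertible, which proves the claim.

\step{2}{one hypersurface.} Suppose that $\cQ$ is the pullback of $\cH$ along a map $T \to \bP_e$. Take $d=0$, so that $\cH_1=0$, and let $\zeta$ be the pushforward of $\xi$ along the graph of this map. By (R1) and (R2), equation \eqref{eq:two} becomes the desired identity.

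\step{3}{the general case.} Let $T_0$ be an integral closed subscheme of $T$. The generic fiber of $\cQ$ over $T_0$ is killed by a non-zero polynomial. This gives a rational map $T_0 \dashrightarrow \bP_e$, and over the closure of its graph $\cQ$ is a quotient of $\cH$. The pushforwards of the structure sheaves of these graphs generate $\rG_0(T)$. So by (R1) we may assume that $\cQ$ is a quotient of a pullback of $\cH$, which we also call $\cH$. Using Step~2 twice, and \eqref{eq:R3} in between, we find
\[
(1-\rho(\cQ)\bullet)\,\cQ=(1-\rho(\cH)\bullet)\,\cH\,(1-\rho(\cQ)\bullet)\,\cQ=(1-\rho(\cH)\bullet)\,\cH=1. \qedhere
\]
\end{proof}

\subsection{Proof of the theorem}

(1) Let $\Lambda=\bZ\{p,x\}/(p^2-p-pxp)$. The rewriting rule $pp \to p+pxp$ terminates, since it lowers either the number of $p$'s or, with that fixed, the number of adjacent pairs of $p$'s. Both reductions of the overlap $ppp$ lead to $p+2pxp+pxpxp$. By the diamond lemma, $\Lambda$ has a basis consisting of the monomials that do not contain $pp$. These are the monomials $\lambda_0x\lambda_1x \cdots x\lambda_r$, where we read $a$ as $p$ and $b$ as~1.

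Reading $p$ as the full letter over $\Spec(\bk)$ and $x$ as $\bullet$, we get a map $\rG_0(\bk) \otimes \Lambda \to \Theta$. By Theorem~\ref{thm:pres}, it suffices to show that this map is bijective. Proposition~\ref{prop:thin} removes all thin letters from a symbol, and (R1) then pushes the symbol forward to $\Spec(\bk)$. So the map is surjective.

To define a left inverse, consider a symbol $[T,W,\xi]$ with $T$ connected. In $W$, replace each $\bullet$ by $x$, each full letter by $p$, and each thin letter $\cQ$ by $\sum_n \rho(\cQ)^nx^n$. Apply the product to $\xi$, which gives a finite sum in $\rG_0(T) \otimes \Lambda$, and push forward to $\rG_0(\bk) \otimes \Lambda$. This respects (R1), by the projection formula, and it clearly respects (R2). It respects \eqref{eq:R3} when $\cQ'$ is thin, because $\cQ'$ is sent to the inverse of $1-\rho(\cQ')x$. When $\cQ'$ is full, so is $\cQ$, and \eqref{eq:R3} becomes the defining relation of $\Lambda$. This proves (1).

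(2) We argue as in \cite[\S 9.1]{GS}. Let $\Psi(M)$ be the direct limit of the $M_n$ along the maps $\iota_n(1)$. This defines an exact functor $\cC \to \Rep(\cI;R)$. Its right adjoint takes $N$ to $(N^{\cI_{>n}})_{n \ge 0}$, and the counit is an isomorphism by smoothness. So $\Psi$ identifies $\Rep(\cI;R)$ with $\cC/\ker(\Psi)$ \cite[Prop.~III.5]{Gabriel}, and we have an exact sequence
\[
\rK(\ker\Psi) \to \rK(\cC) \to \rK(\Rep(\cI;R)) \to 0.
\]

If a prime word $w$ ends in a letter then $\iota_n(1)$ is injective on $E(w)_n$. If not, then $\iota_n(1)$ vanishes on $E(w)$ and on the \v{C}ech complex of its model. The proof of Theorem~\ref{thm:dergen} therefore runs inside $\ker(\Psi)$. It shows that the image of $\rK(\ker\Psi)$ is spanned by the models of the prime words that do not end in a letter. By the formula in (1), these classes involve only basis monomials of $\Lambda$ that do not end in $p$, that is, words $\lambda$ ending in $b$. Conversely, $\Psi$ kills $N \otimes \underline{\bE}^{\lambda}_R$ for every such $\lambda$. The cokernel thus has one copy of $\rG_0(\bk)$ for each word $\lambda=\mu a$. Since $\Psi(\underline{\bE}^{\mu a}_R)=R \otimes \bE^{\mu}$, this proves (2). \qed

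\begin{remark}
The functor $\Psi$ carries Theorems~\ref{thm:inj} and~\ref{thm:dergen} over to $\Rep(\cI;R)$. The indecomposable injectives there correspond to the prime words that end in a letter, and the complexes $\Psi(\bE(F_w))$ for these words generate $\Db(\Rep(\cI;R))$.
\end{remark}

\begin{remark} \label{rmk:nogen}
Let $\bk$ be a field and let $c \ge 1$. Although the modules $\underline{\bE}^{\lambda}_R$ give a basis of $\rK(\cC)$, they do not generate $\Db(\cC)$. Indeed, they are free over $R_n$ in each degree $n$, so any complex built from them has projective dimension over $R_n$ bounded independently of $n$. The module $n \mapsto R_n/(x_{i,j})$ has projective dimension $cn$. Thus the generation theorem of \cite[\S 11]{GS} fails in its literal form for $c \ge 1$, and further generators such as those of Theorem~\ref{thm:dergen} are needed.
\end{remark}

\end{document}
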